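\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\twist}{\mathfrak{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\SSS}{\underline{S}}

\begin{document}

\title[Shellings from twisted involutions]{Shellings from twisted involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two shellability theorems are proved. The first holds in every Coxeter group and for every twist: the Bruhat filter generated by the atoms of a twisted involution meets each lower interval in a shellable ball or sphere. The second says that all intervals in the Bruhat order on involutions are CL-shellable for a class of Coxeter groups which contains all groups of large type and all simply laced groups without a parabolic subgroup of type $D_4$. This is a partial answer to a conjecture of Incitti.
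\end{abstract}

\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system with an involutive automorphism $\theta$. The Bruhat order on the set $\twist(\theta)$ of twisted involutions was introduced by Richardson and Springer \cite{RS} in their work on symmetric varieties. Incitti \cite{incitti} proved that it is EL-shellable when $W$ is a classical Weyl group and $\theta=\id$, and he conjectured the same for the involutions of any Coxeter group. Hultman \cite{hultman2} showed that the open intervals are always PL spheres, leaving their shellability open.

The methods which shell $W$ itself \cite{BW1,dyer2} do not carry over. One reason is that the reduced expressions of a twisted involution $v$ spell out several elements of $W$ rather than one. These are the \emph{atoms} of $v$ \cite{HMP}; for Weyl groups, they index the Schubert classes in Brion's formula for symmetric orbit closures \cite{brion}. To avoid a clash with poset terminology, we call them the \emph{lifts} of $v$. Our first result describes how they fit together. Let $U(v,y)$ be the set of $x\leq y$ in $W$ that lie above some lift of $v$.

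\begin{theorem}\label{th:lifts}
Let $W$ and $\theta$ be arbitrary, $v\in\twist(\theta)$ and $y\in W$. If $U(v,y)$ is nonempty, then the order complex of $U(v,y)\setminus\{y\}$ is a shellable ball or sphere.
\end{theorem}

For one choice of data, this is the poset of all Bruhat intervals, which was shelled by Williams \cite{williams}; see Example \ref{ex:williams}.

Our second result concerns Incitti's conjecture. By the \emph{labels} of $W$ we mean the orders $m(s,t)$ of $st$ for distinct $s,t\in S$. Call $W$ \emph{tame} if
\begin{enumerate}
\item[(T1)] it does not simultaneously have a label $2$, a label $3$ and a finite label greater than $3$, and
\item[(T2)] it has no parabolic subgroup of type $D_4$ or $A_1\times I_2(2n)$, $n\geq 2$.
\end{enumerate}

\begin{theorem}\label{th:main}
If $W$ is tame, then every interval in the Bruhat order on the involutions of $W$ is CL-shellable.
\end{theorem}

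Tame groups include those of large type (all labels at least $3$), those with labels in $\{2,3,\infty\}$ and no subdiagram $D_4$, and those with no label $3$ and no subdiagram $A_1\times I_2(2n)$. Theorem \ref{th:main} falls short of Incitti's conjecture in two respects: $W$ is restricted, and we obtain CL-labellings rather than EL-labellings.

Both proofs imitate the line shellings of Bruggesser and Mani \cite{BM}, using Dyer's reflection orders. After preliminaries in Section \ref{se:prel}, we show in Section \ref{se:signs} that suitable linear functionals assign signs to the covers of a twisted involution. Theorem \ref{th:lifts} is proved in Section \ref{se:lifts}, and Theorem \ref{th:main} in Section \ref{se:main}.

\section{Preliminaries}\label{se:prel}
\subsection{Shellability}
An ordering of the facets of a pure simplicial complex is a \emph{shelling} if every facet $c$ has a subset $R(c)$ such that $c\setminus\{p\}$ lies in an earlier facet for each $p\in R(c)$, whereas $R(c)$ lies in no earlier facet. Joins and links of shellable complexes are shellable. A complex is shellable if it has a vertex whose deletion and link are shellable of dimensions $d$ and $d-1$, respectively.

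We need recursive atom orderings for posets without a top element.

\begin{definition}
Let $X$ be a finite poset with minimum $u$, write $X_z=\{w\in X\mid w\geq z\}$, and let $A$ be a set of covers of $u$. The pair $(X,A)$ is \emph{orderable} if the covers of $u$ can be totally ordered, those in $A$ first, so that the following holds for each cover $z$. Let $A_z$ consist of the covers of $z$ that also cover an earlier cover of $u$. Then
\begin{enumerate}
\item[(R1)] $(X_z,A_z)$ is orderable;
\item[(R2)] if $w\in X_z$ lies above an earlier cover of $u$, then $w$ lies above an element of $A_z$.
\end{enumerate}
We say that $X$ is orderable if $(X,\emptyset)$ is.
\end{definition}

A bounded graded poset is orderable iff it is CL-shellable \cite[Theorem 3.2]{BW2}.

\subsection{Roots and the Bruhat order}
We refer to \cite{BB} for Coxeter groups, and assume $|S|<\infty$. Let $\Phi$ be the root system, with unit simple roots $\alpha_s$ and $(\alpha_s,\alpha_t)=-c_{st}/2$, where $c_{st}=2\cos(\pi/m(s,t))$. The functional $\hgt$ has value $1$ on every simple root. A \emph{left inversion} of $x$ is a root $\beta>0$ with $x^{-1}\beta<0$. Two left inversions of one element have inner product greater than $-1$, since otherwise their cone would contain infinitely many roots.

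For $K\subseteq S$, the \emph{$K$-factor} of $x$ is the element $d\in W_K$ such that $d^{-1}x$ is minimal in $W_Kx$. Projection to minimal coset representatives preserves order. Hence
\begin{equation}\label{eq:factor}
\text{if $x\lessdot x'$ and $x'$ has a longer $K$-factor than $x$, then $x'\in W_Kx$.}
\end{equation}
In particular, $tx$ is the only cover of $x$ that can acquire a new left descent $t$.

A cover $x\lessdot xs_\beta$ in $W$, where $\beta>0$, is called a \emph{$W$-cover} with \emph{root} $\beta$; note that $x\beta>0$. Given a linear functional $\lambda$, it is \emph{negative}, \emph{zero} or \emph{positive} according to the sign of $\lambda(\beta)$. We use the following results of Dyer.
\begin{enumerate}
\item[(D1)] The four roots in an interval of length two span a plane. An interval contained in a coset of a reflection subgroup $L$ is isomorphic to the corresponding interval of $L$ \cite{dyer1}.
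\item[(D2)] The roots form an EL-labelling with respect to any reflection order \cite{dyer2}. Thus every interval has a unique increasing maximal chain, and this chain is lexicographically first.
\end{enumerate}
If $\kappa$ is positive on the simple roots, then the order by $\lambda/\kappa$ can be refined to a reflection order. In it, negative covers precede zero covers, which precede positive ones.

The next two lemmas are variants of known properties of Bruhat cones and Bruhat interval polytopes \cite{CDM,dyer3,TW}.

\begin{lemma}\label{le:transport}
Let $x\lessdot x'$ be a zero $W$-cover and $x'\leq y$. Then $x$ has a negative $W$-cover below $y$ iff $x'$ has one.
\end{lemma}
\begin{proof}
Let $x'\lessdot v\leq y$ be negative. The chain $x\lessdot x'\lessdot v$ is decreasing, so the other chain of $[x,v]$ begins with an earlier root. By (D1), that root is not zero. Hence it is negative.

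Conversely, suppose that $x$ has a negative $W$-cover below $y$ and that $x'$ has none. For a suitable $c>0$, the functional $\hgt+c\,\hgt\circ x'$ vanishes on the root of $x\lessdot x'$. It is positive on all $W$-covers of $x'$. Adding a small multiple of it to $\lambda$, we may assume that all $W$-covers of $x'$ below $y$ are positive. Then $x\lessdot x'$, followed by the increasing chain of $[x',y]$, is increasing but not lexicographically first. This contradicts (D2).
\end{proof}

Applying the lemma to $\pm\lambda$, we see that if $[x,v]$ has middle elements $x',x''$ and $x\lessdot x'$ is zero, then $x'\lessdot v$ and $x\lessdot x''$ have the same sign.

\begin{lemma}\label{le:face}
If some maximal chain of an interval consists of zero $W$-covers, then all of them do. If $x$ has no negative $W$-cover below $y$, then the elements of $[x,y]$ reachable from $x$ by zero $W$-covers form an interval $[x,m]$.
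\end{lemma}
\begin{proof}
Maximal chains are connected by changing one element at a time, so (D1) gives the first claim. Let $x'$ be reachable. By Lemma \ref{le:transport}, the increasing chain of $[x',y]$ consists of zero covers up to some element $m$, followed by positive ones. The increasing chain of $[x,m]$, followed by this positive part, is the increasing chain of $[x,y]$. Hence $m$ does not depend on $x'$.
\end{proof}

\subsection{Twisted involutions}
We use the notation of \cite{hultman2}. For $z\in\twist(\theta)$, put $z\underline{s}=zs$ if $\theta(s)zs=z$, and $z\underline{s}=\theta(s)zs$ otherwise. The poset $\Br(\twist(\theta))$ is graded, its rank function $\rho$ being the length of a reduced $\SSS$-expression. Its open intervals are spheres, it has the lifting property, and $s$ is a right descent of $z$ iff some reduced $\SSS$-expression for $z$ ends with $\underline{s}$ \cite{hultman2}. It also has the subword property \cite[Theorem 2.8]{hultman3}. The word \emph{cover}, applied to twisted involutions, refers to this poset.

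Let $\sigma(x)=\theta(x)^{-1}*x$, where $*$ is the Demazure product. One computes $\sigma(x)$ by applying the letters of a reduced word for $x$ to $e$, skipping those that would decrease the rank. The map $\sigma$ preserves order. The \emph{lifts} of $z$ are the elements $x$ with $\sigma(x)=z$ and $\ell(x)=\rho(z)$. Their reduced words are the reduced $\SSS$-expressions for $z$ \cite{HMP}.

\begin{lemma}\label{le:subword}
If $z\leq w$, every lift of $w$ lies above a lift of $z$. If $z\lessdot w$, it lies above exactly one.
\end{lemma}
\begin{proof}
The first claim is the subword property. Suppose that deleting letter $i$ or letter $j>i$ from a reduced expression $\underline{s}_1\cdots\underline{s}_k$ gives reduced expressions for the same element. Cancelling the common suffix shows that $s_j$ is a descent of $\underline{s}_1\cdots\underline{s}_{j-1}$, which is absurd.
\end{proof}

\section{Signs of covers}\label{se:signs}
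For $z\in\twist(\theta)$, the linear map $\theta z$ is an involution. Let $\Lambda_z$ be the space of functionals invariant under it. The automorphism $x\mapsto\theta(x)^{-1}$ of $\Br(W)$ sends the $W$-cover of $z$ with root $\beta$ to the one with root $\theta z\beta$. The functional $\nu_z=\hgt+\hgt\circ\theta z$ lies in $\Lambda_z$ and is positive on all $W$-covers of $z$.

\begin{proposition}\label{pr:signs}
Let $z\leq w$ in $\twist(\theta)$ and $\lambda\in\Lambda_z$.
\begin{enumerate}
\item[(i)] If $z\lessdot z'$, all $W$-covers of $z$ below $z'$ have the same sign, called the sign of $z'$. If it is zero, then all $W$-covers between $z$ and $z'$ are zero, and $\lambda\in\Lambda_{z'}$.
\item[(ii)] The element $z$ has a negative $W$-cover below $w$ iff it has a negative cover below $w$.
\item[(iii)] If $z'\leq w$ is a zero cover of $z$, then $z$ has a negative cover below $w$ iff $z'$ has one.
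\item[(iv)] If $z$ has no negative cover below $w$, then the elements of $[z,w]$ reachable from $z$ by zero covers form an interval.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $z<w$, and let $\tau$ be the least value of $\lambda/\nu_z$ on the $W$-covers of $z$ below $w$. Lemma \ref{le:face}, applied to $\lambda-\tau\nu_z$, gives an element $m>z$. It is the largest $x\leq w$ above $z$ such that $\lambda-\tau\nu_z$ vanishes on all $W$-covers of $z$ below $x$; this description follows from Lemmas \ref{le:transport} and \ref{le:face}. It is invariant under $x\mapsto\theta(x)^{-1}$, so $m\in\twist(\theta)$.

If $w$ covers $z$, then $m=w$, so $\lambda/\nu_z$ is constant on the $W$-covers of $z$ below $w$. If the constant is zero, then $z^{-1}w$ is a product of reflections fixing $\lambda$. This proves (i). In general, any cover of $z$ below $m$ attains the value $\tau$, which proves (ii). Parts (iii) and (iv) follow from (i), (ii) and the two lemmas.
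\end{proof}

As before, if $[z,w]$ has middle elements $z',z''$ and $z'$ is zero, then $z'\lessdot w$ and $z\lessdot z''$ have the same sign. Also, the elements reachable from $z$ by zero covers form an order ideal in $\{w\mid w\geq z\}$.

\section{The filter generated by the lifts}\label{se:lifts}
Let $W^+=W*\langle r\rangle$ be the free product of $W$ and a group of order two, with $\theta(r)=r$. For $x\in W$, put $\bar{x}=\theta(x)^{-1}rx$, a twisted involution of rank $\ell(x)+1$. By the subword property, the twisted involutions below $\bar{y}$ are the $\bar{x}$ with $x\leq y$, together with those below $\sigma(y)$. Consequently
\[
U(v,y)=\{x\leq y\mid\sigma(x)\geq v\},\qquad [v,\bar{y}]=[v,\sigma(y)]\sqcup\{\bar{x}\mid x\in U(v,y)\}.
\]
If $x\lessdot xs_\beta$ and $\lambda\in\Lambda_{\bar{x}}$, the corresponding cover of $\bar{x}$ has the sign of $\lambda(\beta)$.

We call $U(v,y)$ shellable if the order complex of $U(v,y)\setminus\{y\}$ is. For $t\in S$, let $W^t=\{x\mid xt>x\}$ and $U^t(v,y)=U(v,y)\cap W^t$.

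\begin{lemma}\label{le:sweep}
Suppose that $U(v,x)$ is shellable for all $x\in U(v,y)\setminus\{y\}$.
\begin{enumerate}
\item[(i)] If $\sigma(y)>v$, then $U(v,y)$ is shellable.
\item[(ii)] If $U(v,y)$ is shellable and $t$ is a right ascent of both $v$ and $y$, then $U^t(v,y)$ is shellable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the poset in question. Its minimal elements are the lifts of $v$ below $y$. Let $\omega\in\Lambda_v$ be the coefficient of $\alpha_r$, and put $\lambda_\tau=\nu_v-\tau\omega$. The covers of $v$ in $W$ are positive for every $\lambda_\tau$. For each lift $x$ of $v$, the cover $\bar{x}$ is zero for exactly one $\tau$, the \emph{slope} of $x$, and it is negative for larger $\tau$.

Let $X_\tau$ be the ideal of those $x\in U(v,y)$ for which $\bar{x}$ is reachable from $v$ by $\lambda_\tau$-zero covers. Such an $\bar{x}$ lies above no cover of $v$ in $W$. Hence $\sigma(x)=v$, and in case (ii) the lifting property gives $x\in W^t$. If $y\in X_\tau$, we are thus in case (ii) with $P=U(v,y)$. So assume that $y$ lies in no $X_\tau$.

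For each slope $\tau$, fix a reflection order refining the order by $\lambda_\tau/\kappa$. In case (ii) we have $\lambda_\tau(\alpha_t)>0$, and we take $\kappa(\alpha_t)$ so small that $\alpha_t$ comes after all other roots that occur. Then the increasing chain between two elements of $W^t$ stays in $W^t$, because $W^t$ can only be left along the root $\alpha_t$.

Let $c$ be a maximal chain $x_0\lessdot\dots\lessdot x_n=y$ of $P$. Let $\tau$ be the slope of $x_0$ and $x_j$ the last element of $c$ in $X_\tau$. The \emph{exit} $x_j\lessdot x_{j+1}$ is negative or positive. Order the chains as follows.
\begin{itemize}
\item Smaller slopes come first.
\item For a fixed slope, first come the negative exits, by increasing $j$, and then the positive exits, by decreasing $j$. Different elements $x_j$ of equal length are taken in any order.
\item For fixed $x_j$ and exit sign, compare the parts above $x_j$ lexicographically, and then the parts below $x_j$ by a shelling of $U(v,x_j)$.
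\end{itemize}
Let $R(c)$ consist of the set $R$ of the lower part in that shelling, the descents of the upper part, and, if the exit is negative, $x_j$.

We check that each element of $R(c)$ can be replaced to give an earlier chain. For the lower part this is clear. A descent can be replaced by an ascent. This changes the exit sign or exit point only if the descent is $x_{j+1}$ and the exit is positive. In that case the new exit is negative, or it is positive and occurs one step later; either way the new chain is earlier. Finally, suppose that the exit is negative. The other middle element between $x_{j-1}$ and $x_{j+1}$ is a negative cover of $x_{j-1}$. (If $j=0$, work in $[v,\bar{x}_1]$.) It lies in $P$, and it gives an earlier negative exit or a smaller slope.

Now let $c'$ contain $R(c)$. If the exit of $c$ is negative, then $c'$ passes through $x_j$. So it has the same slope and exits no sooner, and it is not earlier than $c$.

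If the exit is positive, let $x_k$ be the first descent above $x_j$, or $y$ if there is none. By (D2), all $W$-covers of $x_j$ below $x_k$ are positive. By Proposition \ref{pr:signs}, neither $v$ nor any element of $X_\tau$ below $x_k$ has a negative cover below $\bar{x}_k$, and $x_j$ is the largest element of $X_\tau$ below $x_k$. Thus $c'$ has larger slope, or it has a positive exit at an element $\leq x_j$. Again it is not earlier than $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lifts}]
We prove shellability by induction on $\ell(y)$, for all $v$ at once. By Lemma \ref{le:sweep}(i), we may assume $\sigma(y)=v$ and $y\neq e$. Let $t$ be a right descent of $y$. It is also one of $v$. Put $v'=v\underline{t}$. The complex to be shelled is the link of $v$ in the open interval $(v',\bar{y})$, so it suffices to shell this interval. Its elements are $v$ and the $\bar{x}$ with $x\in U(v',y)\setminus\{y\}$.

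By the lifting property, the elements with right descent $t$ form a cone with apex $v$ over a copy of $U^t(v',yt)\setminus\{yt\}$. This cone has full dimension, and it is shellable by induction and Lemma \ref{le:sweep}(ii).

The remaining vertices are the $\bar{x}$ with $x\in U^t(v',yt)$. Add them in order of increasing length. When $\bar{x}$ is added, its link is the join of $(v',\bar{x})$ with a copy of the half-open interval $[x,yt)$ of $W^t$. This link has codimension one. The second factor is shellable \cite{BW1}. The first factor is $U(v',x)\setminus\{x\}$, to which the vertex $v$ with link $U(v,x)\setminus\{x\}$ is added if $\sigma(x)=v$. By induction it is shellable too. Hence $(v',\bar{y})$ is shellable.

Finally, $U(v,y)\setminus\{y\}$ is a shellable subcomplex of full dimension in the sphere $(v,\bar{y})$. It is the whole sphere if $\sigma(y)=v$, and a ball otherwise.
\end{proof}

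\begin{example}\label{ex:williams}
{\em Let $W$ be finite with longest element $w_0$. Then $U(w_0,w_0)=\{x\mid x\geq\theta(x)w_0\}$. When $\theta$ interchanges the factors of $W'\times W'$, this is the poset of Bruhat intervals of $W'$ under inclusion, as in \cite{williams}. When $\theta=\id$, we find that $\{x\mid xw_0\leq x<w_0\}$ is a shellable sphere in every finite Coxeter group.}
\end{example}

\section{The Bruhat order on involutions}\label{se:main}
From now on, $\theta=\id$. By an \emph{ideal} we mean a finite nonempty order ideal of $\{z\in\twist(\id)\mid z\geq u\}$, for some involution $u$. We shall prove that every ideal in a tame group is orderable, which implies Theorem \ref{th:main}.

Suppose not. Choose a counterexample $X$, with minimum $u$, such that $|X|$ is minimal, and subject to this, $\sum_{z\in X}\ell(z)$ is minimal. We may assume that every generator occurs in some element of $X$.

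\subsection{Reduction to two cases}
\begin{proposition}\label{pr:rankone}
We have $\dim\Lambda_u=1$.
\end{proposition}
\begin{proof}
For $z\in X$ and $\lambda\in\Lambda_z$, let $X_z^\lambda$ be the ideal of elements of $X$ reachable from $z$ by zero covers. The \emph{slope} of a cover of $z$ is the number $\tau$ for which it is zero with respect to $\lambda_\tau=\lambda-\tau\nu_z$. Suppose that $z>u$, or that the covers of $z$ in $X$ have at least two slopes. Then all the ideals $X_z^{\lambda_\tau}$ are smaller than $X$, hence orderable.

We claim that in this situation $(X_z,A^-\cup A^0)$ is orderable, where $A^-$ is the set of negative covers and $A^0$ is any set such that $(X_z^\lambda,A^0)$ is orderable. We use induction on $|X_z|$. Order the covers by slope. Order those of slope $\tau$ as in $X_z^{\lambda_\tau}$, with $A^0$ first if $\tau=0$. Let $z'$ have slope $\tau$. By Proposition \ref{pr:signs}, $A_{z'}$ consists of the $\lambda_\tau$-negative covers of $z'$ and the corresponding set for $X_z^{\lambda_\tau}$. So (R1) holds by induction. If $w\geq z'$ lies above a $\lambda_\tau$-negative cover of $z$, then (R2) follows from part (iii) of that proposition. If not, it follows from part (iv) and (R2) for $X_z^{\lambda_\tau}$. This proves the claim.

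Hence all covers of $u$ in $X$ have the same slope, for every $\lambda\in\Lambda_u$. If $\dim\Lambda_u\geq2$, some nonzero $\lambda\in\Lambda_u$ therefore makes all of them zero. Let $L$ be generated by the reflections whose roots lie in $\ker\lambda$. The involution $u$ is a product of reflections in roots that it negates, so $u\in L$. By Proposition \ref{pr:signs}(ii) and Lemmas \ref{le:transport} and \ref{le:face}, every interval $[u,w]$ of $W$ with $w\in X$ lies in $L$. By (D1), $X$ is an ideal of involutions in $L$, and we may pass to a standard parabolic subgroup of $L$ of finite rank.

This group is tame. Indeed, let $L_K$ be a finite standard parabolic subgroup of $L$. Its parabolic closure in $W$ is finite, lies in $L$ and has rank $|K|$, so it equals $L_K$. Conditions (T1) and (T2) only involve finite parabolic subgroups.

Lengths in $L$ are at most those in $W$. By minimality they agree on $X$, so all inversions of elements of $X$ are roots of $L$. Then $S\subseteq L$ and $\lambda=0$, a contradiction.
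\end{proof}

If $W$ were reducible, $u$ would be the longest element in some factor, and that factor could be dropped. So $W$ is irreducible. By \cite{deodhar,richardson}, we can write $u=g^{-1}w_0(J)g$ with lengths adding, where $w_0(J)$ acts as $-1$ on the span of its roots. Proposition \ref{pr:rankone} gives $S=J\sqcup\{s\}$. Tameness excludes subdiagrams $B_3$, $H_3$ and $D_4$, so only two cases remain: the elements of $J$ commute, or $J$ has type $I_2(2n)$ with $n\geq2$.

In either case, $\Lambda_u$ is too small to order the covers of $u$. We shall use functionals on the lifts instead.

\subsection{Rigid elements}
An \emph{edge} is a pair $K=\{t,t'\}\subseteq S$ with $3\leq m(t,t')<\infty$. Put $k_K=\lfloor m(t,t')/2\rfloor+1$. The lifts of $w_0(K)$ are the two elements of $W_K$ of length $k_K$. A $K$-factor is \emph{long} if its length is at least $k_K$, and $x\in W$ is \emph{rigid} if it has no long factor. The left descents of a rigid element commute.

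Hansson and Hultman \cite[Theorem 1.2]{HH} proved that the reduced $\SSS$-expressions of an involution are connected by braid moves and by moves that exchange initial expressions for $w_0(K)$, where $K$ is an edge or has type $B_3$, $D_4$ or $H_3$. In a tame group only edges occur. Consequently, \emph{a rigid element $x$ is the unique lift of $\sigma(x)$}. Indeed, if $x$ is a lift, it is the only one. That $x$ is a lift follows by induction: its last letter is an ascent of the unique lift of the preceding involution.

Let $t$ be a left ascent of $x$. Suppose that the left descents of $x$ commute and that $x$ has no long $K$-factor with $t\in K$. Let $E_t(x)$ consist of $tx$ and the $W$-covers of $x$ that have a long $K$-factor for some edge $K\ni t$. By \eqref{eq:factor}, all elements of $E_t(x)$ have the same image under $\sigma$.

\begin{lemma}\label{le:separate}
In this situation, some functional $\mu$ is negative on $E_t(x)$ and positive on all other $W$-covers of $x$.
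\end{lemma}
\begin{proof}
Call an edge $K=\{t,t'\}$ \emph{active} if the $K$-factor of $x$ has length $k_K-1$. Then $t'$ is a left descent of $x$. Suppose that $\{t,t'\}$ and $\{t,t''\}$ are both active. Then $t'$ and $t''$ commute. If both labels were at least $4$, the left inversions $t'\alpha_t$ and $t''\alpha_t$ would have inner product $1-c_{tt'}^2/2-c_{tt''}^2/2\leq-1$. So by (T1), all active edges have label $3$.

If there is exactly one active edge $K$, let $p=tt't\cdots$ have length $m(t,t')-k_K+1$. Otherwise let $p=t\prod t'$, the product being over the active edges. The left inversions of $p$ are $\alpha_t$ and, for each active $K$, the positive roots of $W_K$ in positions $k_K,\dots,m(t,t')$, counted from $\alpha_{t'}$.

Put $\mu(\beta)=\hgt(p^{-1}x\beta)$. A $W$-cover $xs_\beta$ is negative iff its left inversion $x\beta$ is one of these roots. Then it has left descent $t$ or a long $K$-factor, so it lies in $E_t(x)$. The converse follows from \eqref{eq:factor}.
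\end{proof}

\begin{lemma}\label{le:rigid}
Let $T$ be $\{t^-\}$ or $\{t^-,t^+\}$, and suppose that $T$ meets every edge. Let $x$ be rigid with no left descent in $T$, and $z=\sigma(x)\in X$. Then the $W$-covers of $x$ are the lifts of the covers of $z$.

Suppose further that $\lambda$ is nonzero on all of them, negative on $E_{t^-}(x)$ and positive on $E_{t^+}(x)$. Let $A$ be the set of covers of $z$ in $X$ with negative lifts. Then $(X_z,A)$ is orderable.
\end{lemma}
\begin{proof}
Each $W$-cover $x'$ of $x$ lies in some $E_t(x)$, $t\in T$, or is rigid with no left descent in $T$. If $x'$ is rigid, it is a lift. If not, $\sigma(x')$ has a lift which is not rigid, so $\sigma(x')>z$ and $x'$ is again a lift. With Lemma \ref{le:subword}, this proves the first claim. Put $z^\pm=\sigma(t^\pm x)$. These elements are distinct, since the maps $w\mapsto w\underline{s}$ are bijections. Their lifts form the sets $E_{t^\pm}(x)$, and every other cover of $z$ has a single lift.

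We use induction on $|X_z|$. Let $\mu^\pm$ be given by Lemma \ref{le:separate} for $t^\pm$; if $t^+$ is absent, let $\mu^+=\hgt$. Move along line segments from $\mu^-$ to $\lambda$ and on to $-\mu^+$. The sets $E_{t^\pm}(x)$ keep their signs, and every other $W$-cover of $x$ turns from positive to negative exactly once. After a small perturbation, these events occur at distinct times. Put $z^-$ first, $z^+$ last, and the other covers in order of time. Then $A$ is an initial segment.

For $z^-$ the set $A_{z^-}$ is empty, and for $z^+$ the set $A_{z^+}$ consists of all covers. In both cases (R2) is trivial, and (R1) holds by the minimality of $X$.

Let $z'=\sigma(x')$ be another cover, and let $\lambda'$ be the functional on the path that vanishes on $x\lessdot x'$. A $W$-cover $v$ of $x'$ has the same sign as the other middle element of $[x,v]$, which lifts the other middle element of $[z,\sigma(v)]$. Thus $A_{z'}$ consists of the covers with $\lambda'$-negative lifts. If $v\in E_{t^\pm}(x')$, then $\sigma(v)\geq z^\pm$, so $v$ has the sign required for the induction. This proves (R1).

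If $w$ lies above $z'$ and an earlier cover, then a lift $y$ of $w$ lies above $x'$ and above a negative $W$-cover of $x$. By Lemma \ref{le:transport}, $x'$ has a negative $W$-cover below $y$. This proves (R2).
\end{proof}

\subsection{The commutative case}
Suppose that the elements of $J$ commute, and put $x=w_0(J)g$, so that $\sigma(x)=u$. If $x$ is rigid, then $s$ is not a left descent of $x$. Lemmas \ref{le:separate} and \ref{le:rigid}, with $T=\{s\}$, then show that $X$ is orderable.

So $x$ has a long factor for an edge $\{a,s\}$, and this factor has a reduced word beginning with $a$. If $J=\{a\}$, then $u$ is the longest element of $W$ and $X=\{u\}$. Hence there is another $a'\in J$, and $2$ is a label.

If $m(a,s)\geq4$, then $m(a',s)\geq4$ by (T1). The left inversions $\alpha_{a'}$ and $as\alpha_a$ of $x$ then have inner product $-c_{as}c_{a's}/2\leq-1$, which is impossible.

If $m(a,s)=3$, every element of $S\setminus\{a\}$ is a left descent of $ax$, so all labels are finite. By tameness, $W$ has type $A_3$, and $x$ begins with $asa's$. Again $u$ is the longest element. So this case does not occur.

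\subsection{The dihedral case}
Now $S=\{a,b,s\}$ and $m(a,b)=2n\geq4$. Let $c_1=aba\cdots$ and $c_2=bab\cdots$ have length $n+1$. For any $g$ that is minimal in $W_Jg$, put $x_i=c_ig$ and $z=\sigma(x_1)=\sigma(x_2)$. The involution $u$ has this form.

\begin{lemma}\label{le:twolifts}
Neither $x_1$ nor $x_2$ has left descent $s$ or a long factor for an edge containing $s$. The lifts of $z$ are $x_1$ and $x_2$.
\end{lemma}
\begin{proof}
Suppose that the first claim fails for $x_1$. Since $b$ is not a left descent of $x_1$, the element $ax_1$ begins with $s$, and with $sa$ if $m(a,s)\geq4$. It also begins with $ba$. If $m(b,s)\geq3$, then (T1) gives
\[
(\alpha_s,b\alpha_a)=-(c_{as}+c_{ab}c_{bs})/2\leq-1.
\]
If $m(b,s)=2$, then $m(a,s)\geq4$ and $(s\alpha_a,b\alpha_a)=1-c_{as}^2/2-c_{ab}^2/2\leq-1$. Both are impossible. The second claim follows from the word property by induction on $\ell(g)$, as for rigid elements.
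\end{proof}

The $W$-covers of $x_i$ in $W_Jg$ are called \emph{ties}. Each tie covers both $x_1$ and $x_2$. The other $W$-covers are \emph{proper}. By \eqref{eq:factor}, a proper $W$-cover of $x_i$ is of one of three kinds:
\begin{enumerate}
\item[(1)] its $J$-factor has length $n+1$, in which case it is $c_ig'$, where $g'\gtrdot g$ is minimal in its coset;
\item[(2)] it lies in $E_s(x_i)$;
\item[(3)] it is rigid and does not have left descent $s$.
\end{enumerate}
The proper $W$-covers are the lifts of the covers of $z$. Here, for kind (2), note that $z_i=\sigma(sx_i)$ has a lift with left descent $s$, so $z_i\neq z$.

Moreover, $z_1\neq z_2$. Otherwise $\sigma(sc_1)=\sigma(sc_2)$ would have both $a$ and $b$ as descents. It would then be the longest element of $W_JsW_J$, whose length is at least $4n>2n+3$. So the lifts of $z_i$ form the set $E_s(x_i)$.

Proper $W$-covers of $x_1$ and $x_2$ share a root exactly when they are the two lifts of a cover of kind (1). To see this, suppose that $x_1s_\beta$ and $x_2s_\beta=(ab)^{n-1}x_1s_\beta$ are both proper. The $J$-factor $d$ of the first has left ascent $b$, and $(ab)^{n-1}d$ has the same length as $d$. This forces $\ell(d)=n+1$.

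Call $\lambda$ \emph{polarized} if, for every positive root $\tau$ of $W_J$, it is positive on $g^{-1}\tau$ when $c_1\tau>0$ and negative on $g^{-1}\tau$ when $c_2\tau>0$. Ties are then positive over $x_1$ and negative over $x_2$.

\begin{lemma}\label{le:tie}
Let $y=x_1s_{\tau_1}=x_2s_{\tau_2}$ be a tie, and $y\lessdot v=ys_\beta\notin W_Jg$. Let $x_is_{\beta_i}$ be the other middle element of $[x_i,v]$. Then $\beta=p_i\beta_i+q_i\tau_i$ with $p_i>0$ and $q_i\geq0$. Hence $p_1\lambda(\beta_1)\leq p_2\lambda(\beta_2)$ if $\lambda$ is polarized.
\end{lemma}
\begin{proof}
Let $D$ be the dihedral group of all reflections with roots in the plane of $x_i\tau_i$ and $x_i\beta_i$. The coefficient of $\alpha_s$ vanishes on the first root but not on the second, so $x_i\tau_i$ is a simple root of $D$. Under $Dx_i\cong D$, let $x_i$ and $y$ correspond to $d$ and $rd$, with $r$ simple. Then $v$ extends $rd$ by a simple reflection on the right or on the left. In the first case $\beta=\beta_i$. In the second, $x_i\beta$ is the positive root of $D$ next to $x_i\tau_i$, so it lies in the cone of $x_i\tau_i$ and $x_i\beta_i$.
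\end{proof}

Let $\mu_i$ be the functional constructed in Lemma \ref{le:separate} for $x_i$ and $t=s$. For $i=1$, the left inversions of $p$ lie in the span of $\alpha_s$ and $\alpha_a$, and none is a root of $W_J$. Since no positive root of $W_J$ is kept positive by both $c_1$ and $c_2$, the functional $\mu_1$ is polarized. So is $-\mu_2$.

We claim that $\mu_1$ is positive on every proper $W$-cover $x_2s_\beta$. If not, apply Lemma \ref{le:tie} to $y=ax_2$ and $v=ax_2s_\beta$, for which $\beta_2=\beta$. It gives $\mu_1(\beta_1)<0$. So both $x_1\beta$ and $x_1\beta_1$ are left inversions of $p$. But $x_1\tau_1$ involves $\alpha_b$, so $q_1=0$ and $\beta=\beta_1$. Then $x_1s_\beta$ is of both kinds (1) and (2), contradicting Lemma \ref{le:twolifts}. Symmetrically, $\mu_2$ is positive on the proper $W$-covers of $x_1$.

\begin{lemma}\label{le:dihedral}
Suppose that $z\in X$ and that $\lambda$ is polarized, nonzero on all proper $W$-covers, negative on $E_s(x_1)$ and positive on $E_s(x_2)$. Let $A$ be the set of covers of $z$ in $X$ with negative lifts. Then $(X_z,A)$ is orderable.
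\end{lemma}
\begin{proof}
We use induction on $|X_z|$. As in Lemma \ref{le:rigid}, move from $\mu_1$ through $\lambda$ to $-\mu_2$. Put $z_1$ first, $z_2$ last, and the other covers in the order in which they turn negative. All functionals on the path are polarized. The covers $z_1$ and $z_2$ are handled as before. Let $z'$ be another cover, let $x'\gtrdot x_i$ be a lift of it, and let $\lambda'$ be the functional on the path that vanishes there.

Let $v\gtrdot x'$ be a lift of a cover of $z'$, and let $z''$ be the other middle element of $[z,\sigma(v)]$. We claim that $v$ has the sign of the lifts of $z''$. It has the sign of the other middle element of $[x_i,v]$. If that element is proper, it lifts $z''$. If it is a tie, then $v$ is positive for $i=1$ and negative for $i=2$. In that case the other middle element of $[x_{3-i},v]$ lifts $z''$, by Lemma \ref{le:subword}. It is therefore nonzero, and Lemma \ref{le:tie} shows that it has the same sign as $v$.

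Thus $A_{z'}$ consists of the covers with $\lambda'$-negative lifts. Since $\sigma(sx')\geq z_i$, the set $E_s(x')$ is negative for $i=1$ and positive for $i=2$. If $x'$ is of kind (1), then $\lambda'$ is polarized for $g'$, because it is fixed by the reflection $g^{-1}g'$. So (R1) holds by induction. If $x'$ is rigid and $i=1$, then $bx'$ has the sign of the tie $bx_1$, so $E_b(x')$ is positive. Then (R1) follows from Lemma \ref{le:rigid} with $t^-=s$ and $t^+=b$. For $i=2$, use $t^-=a$ and $t^+=s$.

For (R2) we need two observations about an element $y$ that lies above both $x_1$ and $x_2$. Let $\omega(\beta)$ be the coefficient of $\alpha_s$ in $g\beta$. It vanishes on ties and is positive on proper $W$-covers.

First, \emph{some tie lies below $y$}. Indeed, Lemma \ref{le:face}, applied to $g$ and $\omega$, shows that $W_Jg$ has a largest element below $y$.

Second, \emph{if $x_2$ has a negative proper $W$-cover below $y$, then so has $x_1$}. Choose $c>0$ such that $\lambda'+c\omega$ is nonnegative on the proper $W$-covers of $x_2$ below $y$ and vanishes on one of them. A tie below $y$ is still negative. By Lemma \ref{le:transport}, the zero cover therefore has a negative $W$-cover $v\leq y$. The other middle element of $[x_2,v]$ is negative, so it is a tie. Lemma \ref{le:tie} now gives $(\lambda'+c\omega)(\beta_1)\leq0$, whence $\lambda'(\beta_1)<0$.

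Now let $w$ lie above $z'$ and an earlier cover, and let $y$ be a lift of $w$. Choose a lift $x'\leq y$ of $z'$, covering $x_1$ if possible, and say $x'\gtrdot x_i$. There is a negative proper $W$-cover of $x_1$ or $x_2$ below $y$. By the two observations, $x_i$ has a negative $W$-cover below $y$. By Lemma \ref{le:transport}, $x'$ has a negative $W$-cover $v\leq y$. It is not a tie over $x'$: for $i=1$ such ties are positive, and for $i=2$ a tie would lie above a lift of $z'$ covering $x_1$. Hence $\sigma(v)\in A_{z'}$ and $\sigma(v)\leq w$.
\end{proof}

Applying Lemma \ref{le:dihedral} with $z=u$ and $\lambda=\mu_1$ shows that $X$ is orderable. This contradiction completes the proof of Theorem \ref{th:main}.

\begin{thebibliography}{99}
\bibitem{BB} A.\ Bj\"orner and F.\ Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem{BW1} A.\ Bj\"orner and M.\ Wachs, Bruhat order of Coxeter groups and shellability, \emph{Adv.\ Math.} 43 (1982).
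\bibitem{BW2} A.\ Bj\"orner and M.\ Wachs, On lexicographically shellable posets, \emph{Trans.\ Amer.\ Math.\ Soc.} 277 (1983).
\bibitem{brion} M.\ Brion, On orbit closures of spherical subgroups in flag varieties, \emph{Comment.\ Math.\ Helv.} 76 (2001).
\bibitem{BM} H.\ Bruggesser and P.\ Mani, Shellable decompositions of cells and spheres, \emph{Math.\ Scand.} 29 (1971).
\bibitem{CDM} F.\ Caselli, M.\ D'Adderio and M.\ Marietti, Weak generalized lifting property, Bruhat intervals and Coxeter matroids, arXiv:1904.10208.
\bibitem{deodhar} V.\ Deodhar, On the root system of a Coxeter group, \emph{Comm.\ Algebra} 10 (1982).
\bibitem{dyer1} M.\ Dyer, On the ``Bruhat graph'' of a Coxeter system, \emph{Compositio Math.} 78 (1991).
\bibitem{dyer2} M.\ Dyer, Hecke algebras and shellings of Bruhat intervals, \emph{Compositio Math.} 89 (1993).
\bibitem{dyer3} M.\ Dyer, Bruhat intervals, polyhedral cones and Kazhdan--Lusztig--Stanley polynomials, \emph{Math.\ Z.} 215 (1994).
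\bibitem{HMP} Z.\ Hamaker, E.\ Marberg and B.\ Pawlowski, Involution words II: braid relations and atomic structures, arXiv:1601.02269.
\bibitem{HH} M.\ Hansson and A.\ Hultman, A word property for twisted involutions in Coxeter groups, arXiv:1704.08329.
\bibitem{hultman2} A.\ Hultman, The combinatorics of twisted involutions in Coxeter groups, \emph{Trans.\ Amer.\ Math.\ Soc.} 359 (2007).
\bibitem{hultman3} A.\ Hultman, Twisted identities in Coxeter groups, \emph{J.\ Algebraic Combin.} 28 (2008).
\bibitem{incitti} F.\ Incitti, Bruhat order on the involutions of classical Weyl groups, \emph{Adv.\ in Appl.\ Math.} 37 (2006).
\bibitem{richardson} R.\ W.\ Richardson, Conjugacy classes of involutions in Coxeter groups, \emph{Bull.\ Austral.\ Math.\ Soc.} 26 (1982).
\bibitem{RS} R.\ W.\ Richardson and T.\ A.\ Springer, The Bruhat order on symmetric varieties, \emph{Geom.\ Dedicata} 35 (1990).
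\bibitem{TW} E.\ Tsukerman and L.\ Williams, Bruhat interval polytopes, arXiv:1406.5202.
\bibitem{williams} L.\ Williams, Shelling totally nonnegative flag varieties, \emph{J.\ Reine Angew.\ Math.} 609 (2007).
\end{thebibliography}

\end{document}
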